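\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Patrol}{\textsc{Patrol}}

\title{The Best of Both Worlds in Multi-armed Bandits\\ Needs Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $K$-armed bandit can be played almost optimally in polylogarithmic space when the rewards are stochastic, and also when an oblivious adversary chooses them. With unlimited space, a single algorithm is optimal in both settings. We show that this is impossible in sublinear space, and we determine the loss. For algorithms with $S$ bits of space and adversarial regret $\widetilde O(\sqrt{KT})$, the best possible stochastic guarantee is
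\[
\Theta\Big(\frac KS\Big)\cdot\sum_{i:\Delta_i>0}\frac{\log T}{\Delta_i},
\]
where $\Delta_i$ is the gap of arm $i$ and $\polylog T\le S\le K\le T^{1/6}$. When $T$ is a large enough power of $K$, the lower bound holds even if adversarial regret $T^{0.99}$ is allowed. We also determine the regret instance by instance, up to a constant factor in the regret and an $O(\log K)$ factor in the space.
\end{abstract}

\section{Introduction}

We ask how much space a bandit algorithm needs in order to be both efficient and robust. The player pulls one of $K$ arms at each of $T$ time steps and sees only the reward of that arm. Its \emph{regret} is the amount by which it falls short of the best single arm.

The problem has two classical settings. In the stochastic setting the rewards of each arm are i.i.d., and UCB \citep{ACF02} has regret $O(H\log T)$. Here $H=\sum_{i:\Delta_i>0}1/\Delta_i$, and $\Delta_i$ is the gap between the best mean and the mean of arm $i$. In the adversarial setting the rewards are arbitrary but fixed in advance, and Exp3 \citep{ACFS02} has regret $\widetilde O(\sqrt{KT})$.

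Both algorithms store a number for every arm, and in both settings this can be avoided. \citet{LPSY18}, motivated by devices such as routers, came within a logarithmic factor of UCB using $O(1)$ words. \citet{X26} recently obtained adversarial regret $\widetilde O(\sqrt{KT})$ using $\polylog(KT)$ bits. In either setting alone, then, giving up space costs almost nothing.

A device seldom knows which setting it faces. Without a space constraint it need not know, since \emph{best-of-both-worlds} algorithms attain the two bounds simultaneously \citep{BS12,AC16,ZS21}. Can the two small-space results be combined in the same way? We show that they cannot. The combination requires $\Omega(K)$ bits, exponentially more than either part.

\paragraph{Our techniques.}
Suppose that $100S$ arms are within a small gap $\Delta$ of the best, and that all other arms are bad. By time $t$ a good arm has fallen behind by at most $\Delta t$, so a burst of high rewards lasting $O(\Delta t)$ steps would put it in the lead. A robust algorithm must therefore revisit the good arms about $1/\Delta$ times whenever $t$ doubles. This is cheap if it remembers which arms they are. With $S$ bits it cannot, and every visit forces it to search through a constant fraction of the bad arms again. It pays $K/\Delta$ per doubling, although $H$ is only about $S/\Delta+K$.

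For the matching algorithm, we refine a lower bound on the best mean in successive scans, as \citet{LPSY18} do, and we store a coarse superset of the arms that are still plausible. At random times we start short sequential tests of whether an arm exceeds its supposed level. If one does, we switch to an adversarial algorithm. The tests keep no statistics once they end. A ballot-type count shows that they detect excess reward however it is spread over time. A queueing argument shows that on a stochastic instance only $O(\log T)$ of them run at once.

Define the \emph{competitive ratio} of an algorithm as the supremum of its regret divided by $H\log T$, over stochastic instances with a unique best arm. In the next two theorems, $c$ is a large enough absolute constant, $\gamma\in(0,1/3]$ is fixed, $T\ge K$ is large enough in terms of $\gamma$, and
\[
\log^c T\le S\le K,\qquad \sqrt{KT}\log^cT\le R\le T^{1-\gamma}.
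\]
The constants in the lower bounds depend on $\gamma$.

\begin{theorem}\label{thm:ratio}
Let $K\le T^{\gamma/2}$. Among algorithms with $S$ bits of space and adversarial regret at most $R$, the optimal competitive ratio is $\Theta(K/S)$.
\end{theorem}

Thus $\Theta(1)$ bits per arm are necessary and sufficient for the best of both worlds. Weakening the adversarial guarantee to any fixed power of $T$ below one does not help. The second theorem identifies the instances on which the loss occurs. Let $\Delta_{(j)}$ be the $j$-th smallest gap, so that $\Delta_{(1)}=0$.

\begin{theorem}\label{thm:instance}
There is an algorithm with $S$ bits of space and adversarial regret at most $R$ whose regret on every stochastic instance with a unique best arm is
\[
O\Big(\Big(H+\frac{K}{\Delta_{(m+1)}}\Big)\log T\Big),\qquad m=\Theta(S/\log K).
\]
Conversely, let $S\le K/(400\log_2T)$, and take any Bernoulli instance with means in $[1/4,3/4]$ and $\Delta_{(2)}\ge T^{-\gamma/2}$. Every algorithm with $S$ bits of space and adversarial regret at most $R$ has, for some ordering of the arms, regret
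\[
\Omega\Big(\Big(H+\frac{K}{\Delta_{(100S)}}\Big)\log T\Big).
\]
\end{theorem}

In words, every arm that does not fit in memory costs as much as the best arm that does not fit.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} gives the algorithm for known $T$. Section~\ref{sec:lower} proves the lower bound and deduces the two theorems above. Section~\ref{sec:unknown} shows that the algorithm need not know $T$.

\section{Related Works}\label{sec:related}

For stochastic bandits, \citet{LPSY18} obtain regret $O(\sum_i\Delta_i^{-1}\log(2\Delta_i/\Delta_{(2)})\log T)$ in $O(1)$ words. They conjecture that a nearly logarithmic overhead is unavoidable. Our lower bound assumes robustness, so it has no bearing on that conjecture. Polynomial penalties are known when access to the arms is also restricted, for example to a few passes over a stream of arms \citep{MPK21,AKP22}. Closest in spirit is the result of \citet{HLZH26} that few batches and little memory cannot be had together. We allow full adaptivity and free access to all arms.

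For adversarial rewards, space bounds were developed under full information by \citet{SWXZ22}, \citet{PZ23} and \citet{PR23}. The bandit case was treated by \citet{XZ21}, \citet{BGWWZ26}, \citet{BCC26} and \citet{X26}. Adaptive adversaries force polynomial space on their own \citep{PR23}. Our lower bound uses only oblivious adversaries whose reward distributions change twice.

The best-of-both-worlds problem was posed by \citet{BS12}, and \citet{ZS21} attained the optimal order in both settings. The plan of testing the stochastic hypothesis and switching when a test fails is due to \citet{BS12}. From \citet{AC16} we take the ideas of retesting eliminated arms at random times and of paying for late detection with negative regret accumulated earlier. Their lower bound also uses a temporary improvement of a suboptimal arm. All of these algorithms keep statistics for every arm.

Our tests are excursions of the CUSUM statistic \citep{P54}. The union bound over memory states in Section~\ref{sec:lower} is a standard way to handle short advice, as in the box problem of \citet{Y90}.

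\section{Preliminary}\label{sec:prelim}

\paragraph{Notations}
We write $[n]=\{1,\dots,n\}$, and $f\lesssim g$ means $f\le Cg$ for an absolute constant $C$. Logarithms are natural unless a base is shown, and $\widetilde O$ hides powers of $\log T$. Throughout, $T\ge K\ge2$.

An algorithm uses $S$ bits of space if it carries one of at most $2^S$ states from each step to the next. The arm it pulls and its next state may depend on the time and on random coins. Our lower bound even allows free access to a random seed shared by all steps. Our algorithm needs only fresh coins.

\subsection{Problem Formulations}

Let $X_{i,t}\in[0,1]$ be the reward of arm $i$ at step $t$, and let $I_t$ be the arm pulled.

\begin{definition}
An algorithm has \emph{adversarial regret} at most $R$ if $\E\sum_{t\le T}(X_{i,t}-X_{I_t,t})\le R$ for every fixed table of rewards and every arm $i$.
\end{definition}

By averaging, the same inequality then holds for a random table independent of the algorithm's coins. Padding with zeros shows that it also holds for shorter horizons.

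\begin{definition}
In a \emph{stochastic instance} all rewards are independent, and those of arm $i$ are identically distributed with mean $\mu_i$. Put $\mu_*=\max_i\mu_i$ and $\Delta_i=\mu_*-\mu_i$. The regret is $\overline\Psi_T=\E\sum_{t\le T}\Delta_{I_t}$.
\end{definition}

We assume that the best arm of a stochastic instance is unique, so $H\ge K-1$. We set $\Delta_{(j)}=1$ for $j>K$. An algorithm can replace each observed reward $x$ by a Bernoulli$(x)$ bit without affecting either notion of regret. We therefore take all rewards to be in $\{0,1\}$.

We use the following result only as a subroutine in our upper bounds.

\begin{fact}[{\citealp[Theorem 1]{X26}}]\label{fact:adv}
For all $T\ge K$ there is an algorithm with $\polylog(KT)$ bits of space and adversarial regret $\sqrt{KT}\polylog(KT)$.
\end{fact}

\subsection{Concentration and Divergence Inequalities}

Both facts below can be found in \citet{LS20}.

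\begin{fact}[Hoeffding--Azuma]\label{fact:azuma}
If $D$ has mean zero and lies in an interval of length $1$, then $\E e^{\eta D}\le e^{\eta^2/8}$. If $D_1,\dots,D_n$ each have these properties conditionally on the past, then $\Pr[\sum_jD_j\ge y]\le e^{-2y^2/n}$ for $y\ge0$.
\end{fact}

\begin{fact}\label{fact:kl}
For Bernoulli distributions with means $a,b\in[1/4,7/8]$, we have $\mathrm{KL}(a,b)\le10(a-b)^2$. For any distributions $P,P'$ and any event $E$,
\[
|P(E)-P'(E)|\le\sqrt{\mathrm{KL}(P,P')/2},\qquad P(E)+P'(\neg E)\ge\tfrac12e^{-\mathrm{KL}(P,P')}.
\]
\end{fact}

\section{Patrol with Known $T$}\label{sec:alg}

In this section we add a stochastic guarantee to an arbitrary adversarial algorithm. Fix a space parameter $s\in[K]$, and put
\[
L=\lceil\log T\rceil,\qquad m=\lceil s/\log_2K\rceil,\qquad
U=L\cdot\min\Big\{\frac Ks H,\ H+\frac K{\Delta_{(m+1)}}\Big\}.
\]

\begin{theorem}\label{thm:upper}
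Let $\mathcal B$ be an algorithm with $S_0$ bits of space and adversarial regret at most $R$. Then there is an algorithm with $S_0+O(s+\log^2T)$ bits of space, adversarial regret $O(R+\sqrt{T\log^3T})$, and stochastic regret $O(U)$.
\end{theorem}

The algorithm runs the procedure \Patrol{} (Algorithm~\ref{alg:patrol}) until that procedure \emph{aborts}, and then runs $\mathcal B$. \Patrol{} takes an integer budget $B\in[T]$ and works in rounds. Round $r$ has a precision $g_r=2^{-r}$, a set $W_r$ of candidate arms, and a presumed lower bound $\ell_r$ on $\mu_*$. We first describe its two components.

\paragraph{Candidate sets.}
The set $W_r$ is a union of \emph{blocks}. Initially the blocks are $s$ fixed groups of at most $\lceil K/s\rceil$ arms each. Round $r$ accepts a nonempty set $A_r\subseteq W_r$, and $W_{r+1}$ is given by the first of these rules that applies.
\begin{enumerate}
\item[(i)] If the blocks are still groups and $|A_r|\le m$, then $W_{r+1}=A_r$. From now on the blocks are single arms.
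\item[(ii)] If at most half of the blocks of $W_r$ meet $A_r$, then $W_{r+1}$ is the union of those that do.
\item[(iii)] Otherwise $W_{r+1}=W_r$.
\end{enumerate}

\paragraph{Watches and tests.}
At every step each arm is under exactly one \emph{watch} $(\theta,g,h)$, which consists of a level $\theta$, a precision $g$ and a slack $h$. A \emph{test} of the arm keeps the sum $Z$ of $(\text{reward}-\theta)$ over the pulls made for that test. After each such pull, the test ends if $Z\le0$, and it \emph{fires} if $Z\ge L/g$.

Let $p=1/(32L)$. Each step makes exactly one of the following moves.
\begin{itemize}
\item For each running test, with probability $p$, make the next pull of that test.
\item For each arm without a running test, with probability $\lambda_u=6/(h+gu)$, start a test of that arm and make its first pull. Here the current step is the $u$-th step of the arm's watch $(\theta,g,h)$.
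\item With the remaining probability, make the next pull of the scan in Algorithm~\ref{alg:patrol}.
\end{itemize}

\begin{algorithm}[ht]
\caption{\Patrol$(T,s,B)$}\label{alg:patrol}
Set $W_0=[K]$ and $\ell_0=0$. For rounds $r=0,1,2,\dots$:
\begin{enumerate}
\item \textbf{Price.} Let $c_r=5000L(|W_r|-1)/g_r$ and $h_r=c_r+10^4L^2/g_r$. Abort if $c_0+\dots+c_r>B$.
\item \textbf{Watch.} Put each arm of $W_r$ under the \emph{temporary} watch $(\ell_r+2g_r,\ g_r,\ h_r)$.
\item \textbf{Scan.} Examine the arms of $W_r$ one after another. Let $\bar\mu_i$ be the mean of the $n$ pulls of arm $i$ made so far in this scan. Reject $i$ as soon as $\bar\mu_i+\sqrt{2L/n}<\ell_r-4g_r$. Accept $i$ if it reaches $n=N_r:=32L/g_r^2$ without being rejected.
\item \textbf{Update.} Let $A_r$ be the set of accepted arms, and abort if it is empty. Compute $W_{r+1}$, and set $\ell_{r+1}=\max\{\ell_r,\ \max_{i\in A_r}\bar\mu_i-g_r/4\}$.
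\item \textbf{Eliminate.} Close the temporary watches and discard their tests. Put each arm of $W_r\setminus W_{r+1}$ under the \emph{permanent} watch $(\ell_r-3g_r,\ g_r,\ B+h_r)$.
\end{enumerate}
In addition, abort at the end of step $t$ if a test fires, if $8L$ tests are running, or if the \emph{deficit}
\[
D_t=\sum_{v\le t}\big(\ell(v)-X_{I_v,v}\big)
\]
exceeds $B+\sqrt{2tL}$. Here $\ell(v)=\ell_r$ when step $v$ belongs to round $r$.
\end{algorithm}

Every eliminated arm has just been rejected, which forces $\ell_r>4g_r$. Also $0\le\ell_r\le1$. Hence every watch satisfies
\begin{equation}\label{eq:param}
0\le\theta\le3,\qquad pgh\ge300L,\qquad\lambda_u\le p.
\end{equation}
We have $h_r\ge5000L|W_r|/g_r$, and round $r$ eliminates at most $|W_r|-1$ arms. So the sum of $L/(gh)$ is at most $1/5000$ over the temporary watches of round $r$, and at most $c_r/(5000B)$ over its permanent watches. Summing over the temporary watches of any one round together with all permanent watches, we get
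\begin{equation}\label{eq:load}
\sum\frac{L}{gh}\le\frac1{2500}.
\end{equation}
In particular the first two kinds of move have total probability at most $1/4+6/2500$. The procedure is therefore well defined, and each step goes to the scan with probability at least $1/2$.

\begin{lemma}\label{lem:space}
\Patrol{} uses $O(s+\log^2T)$ bits.
\end{lemma}
\begin{proof}
For each use of rule (ii) we store a bitmap of the blocks that were kept. The number of blocks at least halves each time, so these bitmaps have total length at most $2s+2m$. Rule (i) is used at most once and stores at most $m$ names, which takes $O(s+\log K)$ bits. These data determine the round in which each arm was eliminated. During a scan we keep a bitmap of the blocks that contain an accepted arm, the first $m+1$ accepted arms, and the largest accepted mean.

A round $r\ge1$ begins only after some arm has been pulled $N_{r-1}=8L/g_r^2$ times. So for $t\ge L$, every round begun by the end of step $t$ satisfies
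\begin{equation}\label{eq:rounds}
1/g_r\le\sqrt{t/L}.
\end{equation}
There are thus $O(L)$ rounds. Each round, each of the at most $8L$ tests, and the deficit need $O(1)$ rational numbers of $O(L)$ bits.
\end{proof}

The next lemma is the main tool in the adversarial setting. It says that an arm cannot stay far above the level of its watch without causing an abort.

\begin{lemma}\label{lem:watch}
Fix a table of rewards, and condition on the history up to the opening of a watch $(\theta,g,h)$ on arm $i$. Let $x_u$ be the reward of $i$ at the $u$-th step of the watch. Let $\tau$ be a stopping time no larger than the number of steps played under the watch. Then
\[
\E\sum_{u\le\tau}(x_u-\theta)\le3g\E\tau+2(h+1).
\]
\end{lemma}
\begin{proof}
Put $F(u)=\sum_{v\le u}(x_v-\theta-g)$ and $u_0=0$. Let $u_{k+1}$ be the first $u>u_k$ with $F(u)-F(u_k)\ge h+gu_k$, or $\infty$ if there is none within the horizon. These times are deterministic. We claim that
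\begin{equation}\label{eq:half}
\Pr[\tau>u_{k+1}]\le\tfrac12\Pr[\tau>u_k].
\end{equation}
We may assume that $u_{k+1}$ is finite. Condition on a history through step $u_k$ in which $\tau>u_k$. Let $J=(u_k,u_{k+1}]$ and $Y=\sum_{u\in J}(x_u-\theta)$. Then $Y\ge h+gu_{k+1}$, so
\[
Y\ge h,\qquad |J|\le Y/g,\qquad \lambda_u\ge6/Y\ \text{ for } u\in J.
\]

Independently \emph{mark} each step of $J$ with probability $p$, and \emph{flag} each marked step $u$ with probability $\lambda_u/p$. We can realize the procedure as follows. A running test of $i$ makes a pull exactly at the marked steps. When no test of $i$ is running, one starts exactly at the flagged steps. At all other steps the move is drawn from the remaining options with the appropriate conditional probabilities.

Let $0=z_0,z_1,z_2,\dots$ be the partial sums of $x_u-\theta$ over the marked steps, and let $V$ be the last of them. Then $\E V=pY$ and $\operatorname{Var}V\le9p|J|\le9pY/g$. By Chebyshev's inequality and \eqref{eq:param},
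\[
\Pr[V<pY/2]\le\frac{36}{pgY}<\frac14.
\]

Suppose that $V\ge pY/2$. Call the $(j+1)$-st marked step \emph{good} if all later partial sums exceed $z_j$ and $V-z_j\ge L/g$. For each integer $a\in[0,V-L/g]$, the last index $j$ with $z_j\le a$ gives a good step. Different integers give different steps, because $z_{j+1}\le z_j+1\le a+1$. Since $L/g\le pY/4$, there are at least $pY/4$ good steps. Given the marks, the probability that none of them is flagged is at most
\[
\exp\Big(-\frac6{pY}\cdot\frac{pY}4\Big)<\frac14.
\]

If a good step is flagged while the watch is open, then some test of $i$, new or already running, makes a pull at that step. Its sum stays positive from then on and reaches $L/g$ by the end of $J$, unless the watch closes or the procedure aborts first. In every case $\tau\le u_{k+1}$. This proves \eqref{eq:half}.

The increments of $F$ are at most $1$, so $F(\tau)\le\sum_{k:u_k<\tau}(h+1+gu_k)$. By \eqref{eq:half} we have $\Pr[\tau>u_k]\le2\Pr[u_k<\tau\le u_{k+1}]$. Therefore
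\[
\E F(\tau)\le2\sum_k\Pr[u_k<\tau\le u_{k+1}]\,(h+1+gu_k)\le2(h+1+g\E\tau).
\]
Adding $g\E\tau$ to both sides gives the lemma.
\end{proof}

\begin{lemma}\label{lem:adv}
Fix a table of rewards, an arm $i$ and a time $t\le T$. Let $\tau$ be the smaller of $t$ and the time at which \Patrol{} aborts. Then
\[
\E\sum_{v\le\tau}(X_{i,v}-X_{I_v,v})\lesssim B+\sqrt{tL^3}.
\]
\end{lemma}
\begin{proof}
The claim is trivial for $t<L$. Otherwise write the sum as $D_\tau+\sum_{v\le\tau}(X_{i,v}-\ell(v))$. The abort rule gives $D_\tau\le B+\sqrt{2tL}+1$. We split the other term among the watches on $i$ and apply Lemma~\ref{lem:watch} to each, conditionally on the history at its opening.

The temporary watch of round $r$ has $\theta=\ell_r+2g_r$. The scan needs at most $|W_r|N_r$ pulls, so the expected duration of this watch is at most $2|W_r|N_r$. It contributes at most
\[
5g_r\cdot2|W_r|N_r+2(h_r+1)\lesssim h_r.
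\]
Arm $i$ has at most one permanent watch. If it is opened in round $r$, then $\ell(v)\ge\ell_r=\theta+3g_r$ at all its steps. This cancels the term $3g\E\tau$ of Lemma~\ref{lem:watch}, so the watch contributes at most $2(B+h_r+1)$.

Finally, the price rule and \eqref{eq:rounds} give $\sum_rh_r\le B+2\cdot10^4L^2\sqrt{t/L}$, where the sum is over rounds that open watches by time $t$.
\end{proof}

We turn to stochastic instances. Say that a scan \emph{errs} if $|\bar\mu_i-\mu_i|>\sqrt{2L/n}$ after one of its pulls. By Fact~\ref{fact:azuma} and a union bound over examinations and over $n$, an error occurs with probability at most $2T^2e^{-4L}\le2T^{-2}$. In the next two lemmas we consider the procedure \emph{stopped at its first error}.

\begin{lemma}\label{lem:stoch}
In the stopped procedure on a stochastic instance:
\begin{enumerate}
\item the best arm is accepted in every completed scan, and $\ell_r\le\mu_*\le\ell_r+g_r$;
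\item every watch $(\theta,g,h)$ on an arm $i$ has $\theta-\mu_i\ge\max\{g,\Delta_i/5\}$;
\item the sum of all prices computed is at most $C_1U$, for an absolute constant $C_1$;
\item the expected regret is $O(\min\{U,B\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first statement by induction. The inequalities hold for $r=0$. In round $r$ the best arm always has $\bar\mu_i+\sqrt{2L/n}\ge\mu_*\ge\ell_r$, so it is accepted and stays in $W_{r+1}$. Since $\sqrt{2L/N_r}=g_r/4$, the largest accepted mean is within $g_r/4$ of $\mu_*$. Thus $\mu_*-g_r/2\le\ell_{r+1}\le\mu_*$.

For the second statement, a temporary watch has $\theta\ge\mu_*+g_r$. A rejected arm has $\mu_i<\ell_r-4g_r$, so its permanent watch has $\theta-\mu_i>g_r$. That watch also has $\theta\ge\mu_*-4g_r$, and so $\Delta_i\le(\theta-\mu_i)+4g_r\le5(\theta-\mu_i)$.

For the third statement, an accepted arm has $\mu_i\ge\ell_r-4.5g_r$, and hence $\Delta_i\le6g_r$. Summing a geometric series for each suboptimal arm gives
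\[
\sum_r\frac{|A_r|-1}{g_r}\le12H.
\]
If $|A_r|\le m$, the rules give $|W_{r+1}|\le2|A_r|-1$, that is, $|W_{r+1}|-1\le2(|A_r|-1)$. If $|A_r|>m$, then $|A_r|\ge2$ and $W_{r+1}$ consists of at most $2|A_r|$ groups. In that case
\[
|W_{r+1}|\le\min\{K,\ 8(|A_r|-1)K/s\}.
\]
The second case requires $\Delta_{(m+1)}\le6g_r$, so the sum of $K/g_r$ over such rounds is at most $12K/\Delta_{(m+1)}$. Together with $c_0\le5000LH$, these bounds give both terms in the definition of $U$.

For the fourth statement, consider a suboptimal arm $i\in W_r$. If $\Delta_i\le10g_r$, scanning it costs at most $10g_rN_r$. If $\Delta_i>10g_r$ and $i$ is not rejected after $n$ pulls, then $\mu_i+2\sqrt{2L/n}\ge\mu_*-5g_r$, and so $n\le32L/\Delta_i^2$. In both cases the scan of $i$ costs $O(L/g_r)$.

Now give each test, when it starts, its own infinite sequence of i.i.d.\ rewards. Let $\nu$ be the number of terms after which $Z$ is first nonpositive. At that point $Z\ge-3$, so optional stopping gives
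\begin{equation}\label{eq:wald}
\E\nu\le\frac3{\theta-\mu_i}\le\min\Big\{\frac3g,\frac{15}{\Delta_i}\Big\}.
\end{equation}
Each test therefore has expected regret at most $15$. A watch starts at most $\sum_{u\le T}6/(gu)\lesssim L/g$ tests in expectation, and round $r$ opens at most two watches on each arm of $W_r$. So the scan and the watches of round $r$ together cost $O(c_r)$ in expectation. The prices of the rounds actually played sum to at most $\min\{C_1U,B\}$.
\end{proof}

\begin{lemma}\label{lem:queue}
In the stopped procedure on a stochastic instance, the probability that $8L$ tests are ever running at once is at most $2T^{-2}$.
\end{lemma}
\begin{proof}
Reveal each test's reward sequence, and hence its value of $\nu$, when the test starts. While it runs, it makes a pull at each step with conditional probability $p$. Note that $1-p+p/e\le e^{-p/2}$. By the resulting exponential supermartingale, a test started at step $v$ is still running after step $t$, having made at most $y$ further pulls, with probability at most $e^{y-p(t-v)/2}$.

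Take $y=p(t-v)/2-4L$ and apply a union bound over $v$ and $t$. A running test has made fewer than $\nu$ pulls. So, except with probability $T^{-2}$, every test that starts at a step $v$ and is running after a step $t$ satisfies
\begin{equation}\label{eq:long}
t-v<64L(\nu+4L).
\end{equation}

Fix $t$ and $r$. For $v\le t$, let $\xi_v$ indicate that a test satisfying \eqref{eq:long} starts at step $v$, under either a permanent watch or a temporary watch of round $r$. Let $\Lambda$ be the sum over $v$ of the conditional expectations of $\xi_v$ given the past. By \eqref{eq:wald}, a single watch contributes to $\Lambda$ at most
\[
\frac6h\sum_{j\ge0}\Pr[j<64L(\nu+4L)]=\frac{384L}h(\E\nu+4L)\le\frac{2688L^2}{gh}.
\]
By \eqref{eq:load}, we always have $\Lambda\le1.1L$. Since $\E\exp(\sum_v\xi_v-(e-1)\Lambda)\le1$, it follows that $\Pr[\sum_v\xi_v\ge8L]\le e^{-6L}$. A union bound over the at most $T^2$ pairs $(t,r)$ completes the proof.
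\end{proof}

\begin{lemma}\label{lem:abort}
On a stochastic instance, \Patrol{} has expected regret $O(\min\{U,B\})$ and aborts with probability $O(U/B)$.
\end{lemma}
\begin{proof}
Errors add at most $2/T$ to the expected regret and $2T^{-2}$ to the probability of aborting. Since $U,B\ge1$ and $U/B\ge1/T$, it suffices to treat the stopped procedure. Lemma~\ref{lem:stoch} gives the regret bound.

For the second claim we may assume $B\ge C_1U$. By Lemma~\ref{lem:stoch}, neither the price rule nor an empty $A_r$ then causes an abort. Lemma~\ref{lem:queue} handles the limit on running tests. Because $\theta-\mu_i\ge g$, Fact~\ref{fact:azuma} shows that $e^{8gZ}$ is a supermartingale for every test. So each of the at most $T$ tests fires with probability at most $e^{-8L}$.

Finally, $\ell(v)\le\mu_*$ implies
\[
D_t\le\sum_{v\le t}\Delta_{I_v}+\sum_{v\le t}(\mu_{I_v}-X_{I_v,v}).
\]
By Markov's inequality, the first sum ever exceeds $B$ with probability $O(U/B)$. By Fact~\ref{fact:azuma}, the second ever exceeds $\sqrt{2tL}$ with probability at most $Te^{-4L}$.
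\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $R$ is an integer in $[T]$. Run \Patrol$(T,s,R)$, and if it aborts, run a fresh copy of $\mathcal B$ on the remaining steps. Given the history at the abort, those steps add at most $R$ to the expected regret in either setting. Lemma~\ref{lem:space} gives the space bound, and Lemma~\ref{lem:adv} gives the adversarial bound. By Lemma~\ref{lem:abort}, the stochastic regret is $O(U)+R\cdot O(U/R)=O(U)$.
\end{proof}

\section{Lower Bound for Robust Algorithms}\label{sec:lower}

We now show that the extra terms in Theorem~\ref{thm:upper} are necessary. The result holds for every space bound $S\ge1$.

\begin{theorem}\label{thm:lower}
Consider an algorithm with $S$ bits of space and adversarial regret at most $R$, where $R\ge\sqrt T$. Run it on a uniformly random ordering of a Bernoulli instance with means in $[1/4,3/4]$.
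\begin{enumerate}
\item Let $M=100S$ and $\Delta=\Delta_{(M)}$. Let $d$ be the number of intervals $[2^j\Delta,2^{j+1}\Delta)$ that contain at least one of $\Delta_{(M+1)},\dots,\Delta_{(K)}$. If $K\ge2M(d+1)$ and $\Delta T\ge400R$, then
\[
\overline\Psi_T\gtrsim\frac K\Delta\log\frac{\Delta T}R.
\]
\item If $\Delta_{(2)}T\ge400R$, then $\overline\Psi_T\gtrsim H\log(\Delta_{(2)}T/R)$.
\end{enumerate}
\end{theorem}

The second part is a finite-time form of the bound of \citet{LR85} and does not use the space constraint. We prepare for the first part with two lemmas, under its hypotheses.

Call the $M$ best arms the \emph{top} arms. Fix $\alpha\in[\Delta,1/2]$, and put
\[
n=1+\Big\lfloor\frac1{16000\alpha^2}\Big\rfloor,\qquad\kappa=\frac{80\Delta}\alpha.
\]
A \emph{window} is a set of steps $\{t+1,\dots,t+w\}\subseteq[T]$ with $t\ge R/\Delta$ and $w=\lceil\kappa t\rceil$. Since $R\alpha\ge400R^2/T\ge400$, we have $w/2\ge40R/\alpha\ge1/\alpha^2\ge n$.

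By Fact~\ref{fact:kl}, our choice of $n$ has the following property.
\begin{quote}
$(*)$ Take two products of at most $2(n-1)$ Bernoulli distributions with means in $[1/4,7/8]$, whose corresponding means differ by at most $2\alpha$. Their divergence is at most $1/200$, so their total variation distance is at most $1/20$.
\end{quote}

\begin{lemma}\label{lem:burst}
For every ordering, every window and every top arm $i$, the probability that $i$ is pulled at least $n$ times in the window is at least $3/4$.
\end{lemma}
\begin{proof}
Modify the instance by raising the mean of arm $i$ to $\mu_*+\alpha/4$ inside the window, and by setting all rewards after the window to zero. Write $\Pr'$ and $\E'$ for the modified instance, and let $N$ be the number of pulls of $i$ in the window. The adversarial guarantee against arm $i$ gives
\[
-\Delta t+\frac\alpha4\E'[w-N]\le R\le\Delta t.
\]
Hence $\E'[w-N]\le8\Delta t/\alpha\le w/10$. By Markov's inequality, $\Pr'[N\ge n]\ge\Pr'[N\ge w/2]\ge4/5$.

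Of the rewards that arm $i$ returns in the window, only the first $n-1$ affect whether it is pulled an $n$-th time. All other rewards up to the end of the window have the same law in both instances. By $(*)$, we conclude that $\Pr[N\ge n]\ge4/5-1/20$.
\end{proof}

The next lemma shows that $S$ bits are too few to aim these pulls at the top arms alone.

\begin{lemma}\label{lem:memory}
Let $G$ be a set of $M$ arms, none of them top arms, with gaps in $[\alpha,2\alpha]$. Under a uniformly random ordering, in every window the expected number of arms of $G$ that are pulled at least $n$ times is at least $M/4$.
\end{lemma}
\begin{proof}
Pair the top arms with the arms of $G$. Condition on the algorithm's random seed, on the positions of all unpaired arms, and on the set of two positions occupied by each pair. What remains of the ordering is a uniform vector $b\in\{0,1\}^M$, where $b_k$ says which position of pair $k$ holds the top arm.

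The \emph{winner} of a pair is the first of its two arms to be pulled $n$ times in the window, if either is. Let $P_{\rm top}$ and $P_G$ count the winners of each kind. Lemma~\ref{lem:burst} gives
\begin{equation}\label{eq:sum}
\E[P_{\rm top}+P_G]\ge0.75M.
\end{equation}

We generate the rewards in the window as follows. For pair $k$, consider the first $n-1$ rewards returned at each of its two positions. This vector has one law if $b_k=0$ and another if $b_k=1$. Draw both versions from a maximal coupling, independently of $b$, of the past and of the other pairs, and use the version selected by $b_k$. Call the pair \emph{blind} if the two versions agree. By $(*)$, the expected number of pairs that are not blind is at most $0.05M$. Generate every other reward in the window by comparing an independent uniform variable with the appropriate mean. Condition on all these draws, and on $b_k$ for the pairs that are not blind. The bits of the blind pairs are still independent and uniform.

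For each fixed memory state $\sigma$, consider running the algorithm through the window starting from $\sigma$. Let $\Phi(\sigma)$ be the number of blind pairs won by the top arm, minus the number won by the arm of $G$. This run does not depend on the bit of a blind pair until after one of that pair's positions has been chosen for the $n$-th time. At the moment of this choice, the position is therefore equally likely to hold either arm. So $\Phi(\sigma)$ is a martingale sum of at most $M$ fair signs, and $\E e^{\eta\Phi(\sigma)}\le e^{\eta^2M/2}$ for all $\eta>0$. There are at most $2^S$ states, so
\[
\E\max_\sigma\Phi(\sigma)\le\inf_{\eta>0}\Big(\frac{S\log2}\eta+\frac{\eta M}2\Big)=\sqrt{2MS\log2}\le0.12M.
\]
The actual state at the start of the window may depend on $b$, but it is one of the states in this maximum. Hence $\E[P_{\rm top}-P_G]\le0.17M$. Subtracting this from \eqref{eq:sum} gives $\E P_G\ge0.29M$.
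\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the first part, sort the arms that are not top arms by the interval $[2^j\Delta,2^{j+1}\Delta)$ containing their gap. Within each interval form as many disjoint sets of size $M$ as possible. These sets cover at least $K-M-dM\ge K/2$ arms.

Fix one such set $G$, and let $\alpha=2^j\Delta$ be the left end of its interval. By Lemma~\ref{lem:memory}, the pulls of $G$ in any one window cause expected regret at least $(M/4)n\alpha\gtrsim M/\alpha$.

Put $t_0=\lceil R/\Delta\rceil$ and $t_{k+1}=t_k+\lceil\kappa t_k\rceil\le(1+2\kappa)t_k$. We have $T/t_0\ge\Delta T/(2R)\ge200>1+2\kappa$. So the number of disjoint windows $(t_k,t_{k+1}]$ inside $[T]$ is at least
\[
\Big\lfloor\frac{\log(T/t_0)}{\log(1+2\kappa)}\Big\rfloor\ge\frac{\log(T/t_0)}{4\kappa}\gtrsim\frac\alpha\Delta\log\frac{\Delta T}R.
\]
The arms of $G$ therefore cause regret $\Omega((M/\Delta)\log(\Delta T/R))$, whatever the value of $\alpha$. Summing over the at least $K/(2M)$ disjoint sets proves the first part.

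For the second part, fix an ordering and a suboptimal arm $i$, and let $N$ be its total number of pulls. Let $\Pr'$ refer to the instance in which $i$ has mean $\mu_*+\Delta_i/4$ at all steps. The regret is at most $R$ on both instances, so
\[
\Pr[N>T/2]+{\Pr}'[N\le T/2]\le\frac{10R}{\Delta_iT}.
\]
By the chain rule, the divergence between the two laws of the history is at most $16\Delta_i^2\E N$. Fact~\ref{fact:kl} now gives
\[
\Delta_i\E N\ge\frac1{16\Delta_i}\log\frac{\Delta_iT}{20R}\ge\frac1{32\Delta_i}\log\frac{\Delta_{(2)}T}R.
\]
Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ratio} and~\ref{thm:instance}]
For both upper bounds, apply Theorem~\ref{thm:upper} to the algorithm of Fact~\ref{fact:adv}, with $s$ a small constant fraction of $S$. When $c$ is large enough, the space is at most $S$ and the adversarial regret is at most $R$.

In the lower bound of Theorem~\ref{thm:instance} we have $\Delta_{(2)}T/R\ge T^{\gamma/2}$ and $d\le\log_2T$. So both parts of Theorem~\ref{thm:lower} apply, and their logarithms are $\Omega(\log T)$.

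For the lower bound of Theorem~\ref{thm:ratio}, first let $K\ge4M$ and put $\Delta=M/K$. Take one arm of mean $1/2$, then $M-1$ arms of mean $1/2-\Delta$, and $K-M$ arms of mean $1/4$. Here $d=1$, $H\le5K$ and $\Delta T/R\ge T^{\gamma/2}$. By the first part of Theorem~\ref{thm:lower}, some ordering has regret
\[
\Omega\Big(\frac{K^2}M\log T\Big)=\Omega\Big(\frac KS\,H\log T\Big).
\]
If $K<4M$, then $K/S=O(1)$. In that case apply the second part to an instance whose nonzero gaps all equal $1/4$.
\end{proof}

\section{Unknown Horizon $T$}\label{sec:unknown}

Repeatedly squaring a guess of the horizon \citep{AO10} preserves logarithmic regret but not $\sqrt T$ regret. Doubling the guess has the opposite defect. \Patrol{} takes the horizon and the budget as separate parameters, so we can square the first while increasing the second geometrically.

\begin{theorem}\label{thm:anytime}
For every $s\in[K]$ there is an algorithm that is not given $T$ and has the following property. For every $T\ge K$, over the first $T$ steps it uses $O(s)+\polylog T$ bits, has adversarial regret $\widetilde O(\sqrt{KT})$, and has stochastic regret $O(U)$.
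\end{theorem}
\begin{proof}
Let $n_k=2^kK$. By Fact~\ref{fact:adv}, there is an algorithm $\mathcal B_k$ for horizon $n_k$ with adversarial regret at most
\[
B_k=\min\big\{n_k,\ C_0\sqrt{Kn_k}\log^{C_0}(Kn_k)\big\},
\]
where $C_0$ is an absolute constant. Note that $B_0\le K$ and $\sqrt2\le B_{k+1}/B_k\lesssim1$.

We play in epochs of lengths $T_0=K^2$ and $T_{j+1}=T_j^2$. Epoch $j$ consists of attempts $k=0,1,2,\dots$ and is cut off after $T_j$ steps. Attempt $k$ runs $\mathcal B_k$ for $n_k$ steps, and then runs \Patrol$(T_j,s,\lceil B_k\rceil)$ until it aborts. This call is reached only if $n_k\le T_j$, so its budget is admissible.

Every epoch begun by time $T$ has $T_j\le T^2$, and every attempt begun by then has $n_k\le2T$. This gives the space bound. It also shows that there are $O(\log^2T)$ attempts in all. By Lemma~\ref{lem:adv}, each adds $\widetilde O(\sqrt{KT})$ to the adversarial regret.

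For the stochastic regret, fix an epoch $j$ and let $U_j$ be the value of $U$ for horizon $T_j$. By Lemma~\ref{lem:abort}, if attempt $k$ begins, then it costs $O(B_k)$ in expectation and is followed by another attempt with probability $O(U_j/B_k)$. Let $k_0$ be the first $k$ with $B_k\ge U_j$. Since $B_0\le K\le2U_j$, the attempts up to $k_0+1$ cost $O(U_j)$ in total. For $k\ge k_0$, the expected cost of attempt $k+2$ is
\[
O\Big(\frac{U_j}{B_k}\cdot\frac{U_j}{B_{k+1}}\cdot B_{k+2}\Big)=O\Big(\frac{U_j^2}{B_k}\Big),
\]
and these terms also sum to $O(U_j)$. Finally, $\log T_j$ doubles from one epoch to the next, so $\sum_jU_j\lesssim U$.
\end{proof}

\section{Conclusion}

Stochastic and adversarial bandits can each be played almost optimally in polylogarithmic space, but doing both at once takes linear space. With $S$ bits, robustness multiplies the stochastic regret by $\Theta(K/S)$ in the worst case. The reason is that a robust algorithm must keep returning to the nearly optimal arms, and it must either remember them or search for them again.

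Two questions remain. Our instance-by-instance bounds differ by a factor of $O(\log K)$ in the space. Our upper bound also requires $S\ge\polylog T$, and we do not know whether $O(1)$ words suffice for adversarial regret $\widetilde O(\sqrt{KT})$ even without a stochastic guarantee.

\begin{thebibliography}{99}\small

\bibitem[Agarwal et~al.(2022)]{AKP22}
A.~Agarwal, S.~Khanna, and P.~Patil. A sharp memory-regret trade-off for multi-pass streaming bandits. In \emph{COLT}, 2022.

\bibitem[Auer et~al.(2002a)]{ACF02}
P.~Auer, N.~Cesa-Bianchi, and P.~Fischer. Finite-time analysis of the multiarmed bandit problem. \emph{Machine Learning}, 47, 2002.

\bibitem[Auer et~al.(2002b)]{ACFS02}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 32(1), 2002.

\bibitem[Auer and Chiang(2016)]{AC16}
P.~Auer and C.-K. Chiang. An algorithm with nearly optimal pseudo-regret for both stochastic and adversarial bandits. In \emph{COLT}, 2016.

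\bibitem[Auer and Ortner(2010)]{AO10}
P.~Auer and R.~Ortner. UCB revisited: Improved regret bounds for the stochastic multi-armed bandit problem. \emph{Periodica Mathematica Hungarica}, 61, 2010.

\bibitem[Braverman et~al.(2026)]{BGWWZ26}
V.~Braverman, S.~Garg, C.~Wang, D.~P. Woodruff, and S.~Zhou. Online learning with limited information in the sliding window model. In \emph{SODA}, 2026.

\bibitem[Brukhim et~al.(2026)]{BCC26}
N.~Brukhim, N.~Cesa-Bianchi, and C.~Ciliberto. Lookahead identification in adversarial bandits: Accuracy and memory bounds. arXiv:2603.00803, 2026.

\bibitem[Bubeck and Slivkins(2012)]{BS12}
S.~Bubeck and A.~Slivkins. The best of both worlds: Stochastic and adversarial bandits. In \emph{COLT}, 2012.

\bibitem[Huang et~al.(2026)]{HLZH26}
R.~Huang, Z.~Lyu, X.~Zhu, and Z.~Huang. Few batches or little memory, but not both: Simultaneous space and adaptivity constraints in stochastic bandits. arXiv:2603.13742, 2026.

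\bibitem[Lai and Robbins(1985)]{LR85}
T.~L. Lai and H.~Robbins. Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics}, 6(1), 1985.

\bibitem[Lattimore and Szepesv\'ari(2020)]{LS20}
T.~Lattimore and C.~Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem[Liau et~al.(2018)]{LPSY18}
D.~Liau, E.~Price, Z.~Song, and G.~Yang. Stochastic multi-armed bandits in constant space. In \emph{AISTATS}, 2018. arXiv:1712.09007.

\bibitem[Maiti et~al.(2021)]{MPK21}
A.~Maiti, V.~Patil, and A.~Khan. Multi-armed bandits with bounded arm-memory: Near-optimal guarantees for best-arm identification and regret minimization. In \emph{NeurIPS}, 2021.

\bibitem[Page(1954)]{P54}
E.~S. Page. Continuous inspection schemes. \emph{Biometrika}, 41, 1954.

\bibitem[Peng and Rubinstein(2023)]{PR23}
B.~Peng and A.~Rubinstein. Near optimal memory-regret tradeoff for online learning. In \emph{FOCS}, 2023.

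\bibitem[Peng and Zhang(2023)]{PZ23}
B.~Peng and F.~Zhang. Online prediction in sub-linear space. In \emph{SODA}, 2023.

\bibitem[Srinivas et~al.(2022)]{SWXZ22}
V.~Srinivas, D.~P. Woodruff, Z.~Xu, and S.~Zhou. Memory bounds for the experts problem. In \emph{STOC}, 2022.

\bibitem[Xing et~al.(2026)]{X26}
S.~Xing, K.~Wu, H.~He, Y.~Guo, and Y.~Shi. Agentic group evolution for frontier scientific discovery. arXiv:2612.00750, 2026.

\bibitem[Xu and Zhao(2021)]{XZ21}
X.~Xu and Q.~Zhao. Memory-constrained no-regret learning in adversarial multi-armed bandits. \emph{IEEE Transactions on Signal Processing}, 69, 2021.

\bibitem[Yao(1990)]{Y90}
A.~C.-C. Yao. Coherent functions and program checkers. In \emph{STOC}, 1990.

\bibitem[Zimmert and Seldin(2021)]{ZS21}
J.~Zimmert and Y.~Seldin. Tsallis-INF: An optimal algorithm for stochastic and adversarial bandits. \emph{Journal of Machine Learning Research}, 22, 2021.

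\end{thebibliography}
\end{document}
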